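# Bias amplifiers and bias attenuators in general causal diagrams

Claude

*Autonomous unpublished manuscript*

## Abstract

Most observational studies leave some confounding unmeasured. Every available adjustment set is then biased, and the analyst needs to know which sets are less biased than others. Complete graphical criteria tell us when a set has no bias and when two sets have equal bias, but results on unequal biases have been confined to special diagrams or sufficient conditions. We give a necessary and sufficient criterion, for any causal diagram and any two sets of pretreatment covariates, under which one set is no more biased than the other in every linear model. It can be checked in polynomial time. Only two mechanisms order nonzero biases. A covariate attenuates bias if conditioning on a single variable separates the treatment, the outcome and the covariate from one another, and it amplifies bias if randomizing a single variable does so. We also solve the problem for a binary treatment without linearity. For regression adjustment under a constant effect, instruments are the only guaranteed amplifiers. For standardization, the diagram orders two invalid sets only if they always give the same answer.

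## 1. Introduction

Causal inference from observational data begins with a choice of covariates. When some set of observed covariates removes all confounding, this choice is well understood. The back-door criterion and its extensions find all valid sets (Pearl, 1995; Shpitser et al., 2010), and further criteria compare their efficiency (Rotnitzky & Smucler, 2020; Henckel et al., 2022). In practice, however, there is often no valid set, and the aim is to make the bias small.

Two classes of covariates shape the advice for this situation (VanderWeele, 2019; Cinelli et al., 2024). The first consists of proxies for an unmeasured confounder, which tend to attenuate bias (Greenland, 1980; Ogburn & VanderWeele, 2012; Pearl, 2013). The second consists of instrumental variables, which amplify bias in linear models (Pearl, 2010; Bhattacharya & Vogt, 2012; Wooldridge, 2016). Ding et al. (2017) proved that instruments also amplify bias in nonlinear models satisfying monotonicity conditions, and asked for conditions under which amplification is absent. These results concern diagrams with a few vertices. They do not say whether other mechanisms exist, or what a covariate does in the presence of other covariates, where amplification interacts with cancellation of biases (Middleton et al., 2016; Steiner & Kim, 2016).

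For general diagrams, Pearl & Paz (2014) characterized the pairs of sets with equal bias and connected them by changes of one covariate at a time. Inequalities have been harder to obtain. Chaudhuri & Richardson (2003), Chaudhuri & Tan (2010) and Chaudhuri (2014) gave sufficient conditions for ordering Gaussian partial correlations and regression coefficients; the last paper proves completeness for partial correlations on trees. Peña (2020) factorized partial covariances in singly connected diagrams and showed that conditioning cannot reverse their signs there. Drton et al. (2024) studied the related question of when one vanishing or small partial correlation forces another.

We characterize the ordering by bias of arbitrary sets of pretreatment covariates in an arbitrary diagram. Section 3 classifies single covariates in linear models. Section 4 contains the main result, a complete criterion for two sets that need not be nested. Section 5 determines which orderings survive without linearity. The main work lies in proving necessity, and all proofs are in the appendices.

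## 2. Framework and Notation

Consider a directed acyclic graph with finite vertex set $V$, containing a treatment $A$ and an outcome $Y$ that is not an ancestor of $A$. Unmeasured variables are included as vertices. A covariate is a vertex that is a descendant of neither $A$ nor $Y$, and $C$, $S$ and $T$ denote sets of covariates. We write $C+Z$ for $C\cup\{Z\}$, $C-Z$ for $C\setminus\{Z\}$, and $\mathrm{an}(C)$ for the ancestors of $C$, including $C$ itself.

Let $G$ be the diagram with all arrows out of $A$ and $Y$ deleted. In $G$, the vertex $Y$ represents the potential outcome $Y(0)$. Let $G_u$ be $G$ with the arrows into $u$ deleted, which describes randomization of $u$. Separation means $d$-separation. A set $C$ is *valid* if it separates $A$ from $Y$ in $G$.

In a linear model, each variable satisfies
$$
v=\sum_{p\to v}\lambda_{pv}\,p+\varepsilon_v ,
$$
with real coefficients and uncorrelated errors of variances $\omega_v>0$. Write $\theta=(\lambda,\omega)$. Only second moments matter, so we may take the errors to be centred Gaussian. Let $\sigma_{vw\cdot C}$ denote a conditional covariance in the model on $G$. We use the standard fact that $\sigma_{vw\cdot C}$ vanishes for all $\theta$ if and only if $C$ separates $v$ from $w$ (Spirtes et al., 2000).

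Let $\tau$ be the total effect of $A$ on the outcome, and let $\beta(C)$ be the coefficient of $A$ in the population regression of the observed outcome on $(A,C)$. The observed outcome equals $\tau A+Y(0)$, so the bias is
$$
b(C)=\beta(C)-\tau=\frac{\sigma_{AY\cdot C}}{\sigma_{AA\cdot C}} .
$$
We write
$$
S\preceq T\quad\text{if}\quad |b(S)|\le |b(T)|\ \text{ for every }\theta .
$$
A valid set precedes every set, so the question is how invalid sets are ordered. If $S\preceq T$ fails, it fails on an open set of parameters, and assuming faithfulness would not restore it.

## 3. Adjusting for One Additional Covariate

We first define three types of covariate.

**Definition 1.** Given $C$, a covariate $Z\notin C$ is

(a) *neutral* if $C$ separates $A$ from $Z$ in $G$;

(b) a *proxy* if, for some vertex $u\notin C\cup\{A,Y\}$, the set $C+u$ separates $A$, $Y$ and $Z$ pairwise in $G$;

(c) a *generalized instrument* if, for some vertex $u$, the set $C$ separates $A$, $Y$ and $Z$ pairwise in $G_u$.

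The vertex $u$ may be unmeasured. In (b) we allow $u=Z$, which means that $C+Z$ is valid. With $u=A$, condition (c) says that $C$ separates $Z$ from $Y$ in $G$, and we then call $Z$ an *instrument* given $C$. With $u=Y$, it says that $Z$ is neutral.

**Theorem 1.** *Suppose that $C$ is not valid and $Z\notin C$.*

*(a) $C\preceq C+Z$ if and only if $Z$ is a generalized instrument given $C$.*

*(b) $C+Z\preceq C$ if and only if $Z$ is a proxy or is neutral given $C$.*

*(c) If $Z$ is neither a proxy nor a generalized instrument given $C$, then $b(C)b(C+Z)<0$ for some $\theta$.*

Thus attenuation and amplification correspond to the two basic operations on a causal diagram, conditioning and intervening. Every covariate outside Definition 1 can increase the bias, decrease it or reverse its sign, depending on the parameters.

Sufficiency is elementary. It extends the familiar results on instruments and proxies, and is close to the inequalities of Chaudhuri & Tan (2010) and Chaudhuri (2014). The main content of the theorem is that the list is exhaustive: however many paths connect $A$, $Y$ and $Z$, a single vertex accounts for any guaranteed ordering.

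## 4. General Adjustment Sets

A *move* changes a set $C$ in one of two ways. It adds a generalized instrument given $C$, or it deletes a member $Z$ that is a proxy or is neutral given $C-Z$. A move never decreases the absolute bias.

Given $S$ and $T$, define
$$
\begin{aligned}
S_0&=S\setminus \mathrm{an}(T\cup\{A,Y\}), & S_1&=S\setminus(T\cup S_0),\\
T_0&=T\setminus \mathrm{an}(S\cup\{A,Y\}), & T_1&=T\setminus(S\cup T_0),
\end{aligned}
$$
and put $R=(S\cap T)\cup S_1\cup T_1$. The four sets $S_0,S_1,T_0,T_1$ partition the symmetric difference $S\triangle T$.

Let $G^*$ be $G$ with the arrows out of $S_0\cup T_0$ deleted. The bias $b(C)$ depends neither on arrows out of $C$ nor on arrows out of vertices outside $\mathrm{an}(C\cup\{A,Y\})$. Hence $b(S)$ and $b(T)$ are the same in $G$ and $G^*$. Let $Q$ consist of those $Z\in S\triangle T$ that are neutral given $R-Z$ in $G^*$.

**Theorem 2.** *Suppose that $S$ is not valid. The following statements are equivalent.*

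*(a) $S\preceq T$.*

*(b) Some sequence of moves in $G^*$ leads from $S$ to $T$.*

*(c) Every step of the following sequence, starting from $S$, is a move in $G^*$:*

1. *add the members of $T_1\setminus Q$;*
2. *delete the members of $S_0\setminus Q$;*
3. *add the members of $T\cap Q$ and delete those of $S\cap Q$;*
4. *add the members of $T_0\setminus Q$;*
5. *delete the members of $S_1\setminus Q$.*

*Within each stage, covariates are changed one at a time in any chosen order.*

Statement (b) says that the two kinds of move generate every ordering implied by the diagram. Statement (c) removes the need to search for a sequence. Each step requires $O(|V|)$ separation queries, so $O(|V|^2)$ queries decide whether $S\preceq T$.

The relation $\preceq$ refers only to magnitudes, but it also constrains signs.

**Theorem 3.** *If $S\preceq T$, then $b(S)b(T)\ge0$ for every $\theta$. Hence $\beta(S)$ lies between $\tau$ and $\beta(T)$.*

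Both regression coefficients can be estimated when $S$ and $T$ are observed. If $\beta(T)>\beta(S)$ then $\tau\le\beta(S)$, and if $\beta(T)<\beta(S)$ then $\tau\ge\beta(S)$. These bounds require no assumption on the signs of the arrows.

## 5. General Outcome and General Confounding

Now let $A$ be binary, and let the variables follow arbitrary structural equations with independent errors. Covariates may be vectors. We assume that the potential outcomes have finite variances and that propensity scores are bounded away from zero and one.

Consider the regression and standardized estimands
$$
\beta^{\rm reg}(C)=\frac{E\{\mathrm{cov}(A,Y\mid C)\}}{E\{\mathrm{var}(A\mid C)\}},\qquad
\beta^{\rm std}(C)=E\{E(Y\mid A=1,C)-E(Y\mid A=0,C)\},
$$
where $Y$ is the observed outcome. The first is the coefficient of $A$ in a partially linear regression. The second is the adjusted estimator for the whole population in Ding et al. (2017). Put $\tau=E\{Y(1)-Y(0)\}$.

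**Theorem 4.** *Suppose that $S$ is not valid. The inequality*
$$
|\beta^{\rm reg}(S)-\tau|\le|\beta^{\rm reg}(T)-\tau|
$$
*holds in every model with constant $Y(1)-Y(0)$ if and only if $T$ can be reached from $S$ in $G$ by adding instruments and by adding or deleting neutral covariates, one at a time.*

**Theorem 5.** *Suppose that $S$ is not valid. The inequality*
$$
|\beta^{\rm std}(S)-\tau|\le|\beta^{\rm std}(T)-\tau|
$$
*holds in every model if and only if $T$ can be reached from $S$ in $G$ by adding or deleting neutral covariates, one at a time. In that case $\beta^{\rm std}(S)=\beta^{\rm std}(T)$. The same equivalence holds within models with a constant effect.*

Theorem 4 is a converse to the amplification results for instruments. Without restrictions on the form of the confounding, nothing else orders two invalid sets strictly. Theorem 5 strengthens the necessity result of Pearl & Paz (2014) from equality of biases to inequality. It also shows that assumptions beyond the diagram, such as those of Ding et al. (2017) and Ogburn & VanderWeele (2012), are needed for every nontrivial ordering of standardized estimands.

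## 6. Illustrations

### 6.1. A cause of the outcome that always amplifies bias

In Figure 1, $U$ and $D$ are unmeasured.

$$
\begin{array}{ccccc}
 & & Z & \longrightarrow & X\\
 & & \downarrow & & \uparrow\\
U & \longrightarrow & D & \longrightarrow & W\\
\downarrow & & \downarrow & & \\
A & \longrightarrow & Y & &
\end{array}
$$

*Figure 1. A diagram with no valid set of observed covariates.*

The covariate $Z$ is a cause of the outcome and is independent of the treatment, so it would usually be considered harmless. It is neutral given the empty set, while $W$ is a proxy with $u=D$. Given $W$, however, $Z$ is a generalized instrument with $u=D$, although it is not an instrument. Once we adjust for $W$, further adjustment for $Z$ can only increase the absolute bias. Theorem 2 gives
$$
\{W\}\preceq\{W,X\}\preceq\{W,Z\}\preceq\emptyset .
$$

*Table 1. Biases in Figure 1 when all coefficients and error variances equal one.*

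| $C$ | $\{W\}$ | $\{W,X\}$ | $\{W,Z\}$ | $\{X\}$ | $\{Z\}$ | $\emptyset$ |
|---|---|---|---|---|---|---|
| $b(C)$ | $1/7$ | $1/6$ | $1/5$ | $4/15$ | $1/2$ | $1/2$ |

Given the empty set, $X$ belongs to none of the three types. It reduces the bias in Table 1, but with $\lambda_{ZX}=-3$ it raises the bias from $1/2$ to $8/15$.

### 6.2. The role of the reduced diagram

Take $S=\{W,X\}$ and $T=\emptyset$ in Figure 1. Neither deleting $W$ nor deleting $X$ from $S$ is a move in $G$, although $S\preceq T$. In $G^*$, the arrow $W\to X$ is absent and $Q=\{X\}$. Stage 2 deletes the proxy $W$, and Stage 3 deletes the neutral covariate $X$.

## 7. Discussion

### 7.1. Extensions

Our results concern population biases and pretreatment covariates. They allow all signs and sizes of effects, and so describe exactly what the diagram implies. Additional knowledge, such as the signed arrows used by Ding et al. (2017), yields more orderings. A complete criterion for signed diagrams, and one that allows descendants of the treatment, remain open.

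### 7.2. Conclusion

When the role of a covariate is in doubt, it is common to report analyses with and without it. Theorem 2 determines when the diagram guarantees which of two linear analyses is closer to the truth. When it does, Theorem 3 turns their disagreement into a bound on the causal effect. When it does not, each analysis is the better one on an open set of parameters, and choosing between them requires quantitative knowledge.

## Appendix 1. Lemmas and Their Proofs

Lemmas 1, 4 and 5 apply to any diagram in which $A$ and $Y$ have no children, including $G^*$. The symbol $\equiv$ denotes equality of rational functions of the parameters. A statement holds *generically* if it holds outside the zero set of a nonzero polynomial. We write $\delta_v$ for a coordinate vector.

We repeatedly use three facts about nonzero real linear forms. Two forms are proportional if one vanishes wherever the other does. They are also proportional if their product never changes sign. Finally, a semidefinite quadratic form of rank at least two is not a product of two linear forms.

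**Lemma 1.** *Let $Z\notin C$.*

*(i) If $Z$ is a proxy given $C$, then $C+Z\preceq C$.*

*(ii) If $Z$ is a generalized instrument given $C$, then $C\preceq C+Z$.*

*(iii) If $Z$ is neutral given $C$, then $b(C+Z)\equiv b(C)$. Conversely, $b(C+Z)\equiv b(C)\not\equiv0$ implies that $Z$ is neutral given $C$.*

*Proof.* We condition on $C$ throughout and suppress it in the notation.

(i) The case $u=Z$ is immediate. Otherwise $A=\alpha u+e$ and $Y=\gamma u+e'$, where $e$, $e'$ and $(u,Z)$ are mutually independent. The two biases equal $\alpha\gamma v/\{\alpha^2v+\mathrm{var}(e)\}$, with $v=\mathrm{var}(u)$ and $v=\mathrm{var}(u\mid Z)$ respectively. The absolute value of this expression is nondecreasing in $v$.

(ii) Let $K$ be the precision matrix of $V\setminus C$ given $C$. Let $K_u$ be the same matrix in the model on $G_u$ in which $u$ has variance $w$. Comparing densities gives
$$
K+\delta_u\delta_u^\top/w=K_u+\ell\ell^\top/\omega_u ,
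$$
where $\ell$ contains the coefficients of $V\setminus C$ in $u-\sum_p\lambda_{pu}p$, and $\delta_u=0$ if $u\in C$.

For distinct $i,j\in\{A,Y,Z\}$ we have $(K_u^{-1})_{ij}=0$. By the Sherman–Morrison formula, the corresponding entry of the inverse of the right side has the form $-\gamma_i\gamma_j$. The product of these three entries is nonpositive. Letting $w\to\infty$ gives $\sigma_{AY}\sigma_{AZ}\sigma_{YZ}\le0$, and hence
$$
|\sigma_{AY\cdot Z}|=|\sigma_{AY}-\sigma_{AZ}\sigma_{YZ}/\sigma_{ZZ}|\ge|\sigma_{AY}| .
$$
Since $\sigma_{AA\cdot Z}\le\sigma_{AA}$, the claim follows.

(iii) The two biases agree exactly when $\sigma_{AZ}(\sigma_{AY}\sigma_{AZ}-\sigma_{AA}\sigma_{YZ})=0$. The parameter $\omega_A$ enters only through $\sigma_{AA}$. If this equation holds identically and $\sigma_{AZ}\not\equiv0$, then $\sigma_{YZ}\equiv0$ and so $\sigma_{AY}\equiv0$. ∎

For the converses, we view a conditional mean as the solution of a weighted least squares problem. A *network* $H$ is a bipartite graph whose vertices are called rows and columns. An edge between row $e$ and column $x$ carries a free real parameter $L_{ex}$, the other entries of the matrix $L$ are zero, and each row carries a parameter $\omega_e>0$. Put $\Omega=\mathrm{diag}(\omega_e)$ and
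$$
K_H=\begin{pmatrix}0&L^\top\\ L&-\Omega\end{pmatrix},\qquad
\Delta(H)=(-1)^{\#\text{rows}}\det K_H=\sum_B(\det L_B)^2\prod_{e\notin B}\omega_e . \tag{1}
$$
The sum, given by the Cauchy–Binet formula, runs over the sets $B$ of rows for which the submatrix $L_B$ is square. Empty determinants equal one.

Call $H$ *regular* if $\Delta(H)\not\equiv0$, or equivalently if its columns can be matched to distinct adjacent rows. For regular $H$, write $g_H=K_H^{-1}$. Block inversion shows that the column block of $g_H$ is positive definite and its row block is negative semidefinite. Its column–row block is $(L^\top\Omega^{-1}L)^{-1}L^\top\Omega^{-1}$, a left inverse of $L$. Differentiating the inverse $g=g_H$ gives
$$
\frac{\partial g(v,w)}{\partial\omega_e}=g(v,e)g(e,w),\qquad
\frac{\partial g(v,w)}{\partial L_{ex}}=-g(v,e)g(x,w)-g(v,x)g(e,w). \tag{2}
$$
If $g(u,u)\not\equiv0$, then $H-u$ is regular and
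$$
g_{H-u}(v,w)=g(v,w)-g(v,u)g(u,w)/g(u,u). \tag{3}
$$
For a column $u$, we have $g(u,u)=\Delta(H-u)/\Delta(H)$. For a row $u$ with $H-u$ regular, $g$ tends as $\omega_u\to\infty$ to $g_{H-u}$, extended by zero.

For any network, define
$$
N_H(v,w)=\sum_P(-1)^{\#\text{edges of }P+\#\text{rows of }P}\,L^P\,\Delta(H-P),
$$
where $P$ runs over self-avoiding paths from $v$ to $w$, and $L^P$ is the product of the edge parameters on $P$. For regular $H$, the path expansion of an inverse matrix (see Jones & West, 2005) reads $g_H(v,w)=N_H(v,w)/\Delta(H)$.

We have $N_H(v,w)\not\equiv0$ if and only if $H-P$ is regular for some such $P$. For the nontrivial direction, retain only the edges of $P$ and of a matching in $H-P$. Splitting off the first edge gives, for $v\ne w$,
$$
N_H(v,w)=\pm\sum_{v'\text{ adjacent to }v}(K_H)_{vv'}\,N_{H-v}(v',w), \tag{4}
$$
with a plus sign if $v$ is a row and a minus sign if it is a column.

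Given a diagram and a set $C$, let $H_C$ have a row $e_v$ for each $v\in V$ and a column for each $v\notin C+A$. Row $e_v$ is adjacent to those columns that are $v$ or parents of $v$. Assign the parameters
$$
L_{e_vv}=d_v,\qquad L_{e_vp}=-d_v\lambda_{pv},\qquad \omega_{e_v}=d_v^2\omega_v,
$$
where $d_A=1$ and the other $d_v$ are arbitrary nonzero numbers. This covers all generic parameters of the network, simultaneously for all $C$.

The mean of the remaining variables given $A=1$ and $C=0$ minimizes $(Lx+\delta_{e_A})^\top\Omega^{-1}(Lx+\delta_{e_A})$, because $A$ has no children. Therefore
$$
b(C)=-g_{H_C}(e_A,Y). \tag{5}
$$

**Lemma 2.** *Let $H_1$ and $H_2$ be regular networks obtained by deleting columns from a common network, and let both contain a row $a$ and a column $y$. If $|g_{H_1}(a,y)|\le|g_{H_2}(a,y)|$ generically, then $g_{H_1}(a,y)g_{H_2}(a,y)\ge0$.*

*Proof.* We use induction on the number of rows. Write $N_i=N_{H_i}(a,y)$ and $\Delta_i=\Delta(H_i)$. We may assume $N_1\not\equiv0$, so that $N_2\not\equiv0$. Both are linear forms in the vector $\ell$ of entries of row $a$. We first show that these forms are proportional for generic values of the other parameters.

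If $H_2-a$ is regular, then $\Delta_2\ge\omega_a\Delta(H_2-a)>0$ for every $\ell$. The inequality $|N_1|\Delta_2\le|N_2|\Delta_1$ holds everywhere by continuity. Thus $N_1$ vanishes wherever $N_2$ does.

If $H_2-a$ is not regular, its matrix has a one-dimensional kernel, spanned by some $k$. The left inverse property gives $g_{H_2}(a,y)=k_y/(\ell^\top k)$, which is free of $\omega$. Cramer's rule and the Cauchy–Binet formula give Jacobi's representation of a least squares solution (see Ben-Tal & Teboulle, 1990),
$$
N_i=\sum_{B\ni a}c_B\det L_B\prod_{e\notin B}\omega_e .
$$
Here $L_B$ is taken in $H_i$, and $c_B$ is its $(a,y)$ cofactor, which is free of $\ell$. If $\det L_B\neq0$, letting $\omega_e\to0$ for $e\in B$ gives $g_{H_i}(a,y)\to c_B/\det L_B$. Hence
$$
|c_B|\,|\ell^\top k|\le|k_y|\,|\det L_B| .
$$
In every nonzero term of $N_i$, the form $\det L_B$ is therefore proportional to $\ell^\top k$. So are $N_1$ and $N_2$.

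Now use (4) to choose a column $x$ adjacent to $a$ with $N_{H_1-a}(x,y)\not\equiv0$. By proportionality, $x$ belongs to $H_2$ and
$$
N_1/N_2=N_{H_1-a}(x,y)/N_{H_2-a}(x,y).
$$
If $x=y$, this is a ratio of two polynomials of the form (1), so it is nonnegative. This includes the case of one row.

Otherwise put $H_i'=H_i-a-x$. Some path from $x$ to $y$ has a regular complement in $H_i-a$. Without $x$, that path starts at a row and ends at a column, so it has a perfect matching. Thus $H_i'$ is regular. As $L_{ax}\to\infty$, we have $\Delta_i\sim L_{ax}^2\Delta(H_i')$ and
$$
L_{ax}\,g_{H_i}(a,y)\to\phi_i:=\frac{N_{H_i-a}(x,y)}{\Delta(H_i')}=-\sum_{e\ne a}L_{ex}\,g_{H_i'}(e,y).
$$
The $\phi_i$ are linear forms in the $L_{ex}$, and $|\phi_1|\le|\phi_2|$. They are therefore proportional, and $\phi_1/\phi_2=g_{H_1'}(e,y)/g_{H_2'}(e,y)$ for some row $e$. This ratio has absolute value at most one, so it is nonnegative by induction. It has the same sign as $N_1/N_2$. ∎

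The next lemma is the central step. It derives a separating vertex from the absence of sign reversal.

**Lemma 3.** *Let $H$ be a regular network with distinct rows $a,y$ and a column $z$. Suppose that $N_H(a,y)N_{H-z}(a,y)$ is nonnegative and not identically zero. Then there is a vertex $u\ne z$ such that $H-u$ is regular and $g_{H-u}(v,w)\equiv0$ for all distinct $v,w\in\{a,y,z\}\setminus\{u\}$.*

*Proof.* *Step 1: reduction to one path.* By (4), $N_H(a,y)$ and $N_{H-z}(a,y)$ are nonzero linear forms in the edge parameters at $a$. Their product is nonnegative, so they are proportional. Hence $a$ has a neighbour $v\ne z$ with
$$
\frac{N_{H-z}(a,y)}{N_H(a,y)}=\frac{N_{H-a-z}(v,y)}{N_{H-a}(v,y)},
$$
and neither polynomial on the right vanishes identically. Repeat the argument at $v$ in $H-a$, and continue until $y$ is reached. This produces a path $P$ from $a$ to $y$, avoiding $z$, such that $J=H-P$ is regular and the ratio equals $\Delta(J-z)/\Delta(J)$. By (3),
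$$
g_H(z,z)-\frac{g_H(a,z)g_H(z,y)}{g_H(a,y)}\equiv g_J(z,z). \tag{6}
$$

*Step 2: the part of $J$ that determines $z$.* Write $g=g_J$. Let $F$ consist of the rows $e$ of $J$ with $g(z,e)\not\equiv0$, together with all columns of $J$ adjacent to them. Since $\sum_eg(z,e)L_{ez}=1$, we have $z\in F$.

Let $e$ be a row of $F$, let $x$ be an adjacent column of $F$, and let $e'$ be a row of $J-F$. Differentiating $g(z,e')\equiv0$ with respect to $\omega_e$ gives $g(e,e')\equiv0$. Differentiating it with respect to $L_{ex}$ then gives $g(x,e')\equiv0$. Moreover $g(x,z)\not\equiv0$, since otherwise its derivative with respect to $L_{ex}$ would be $-g(x,x)g(e,z)\not\equiv0$. Thus
$$
g(v,e')\equiv0,\qquad g(v,z)\not\equiv0\qquad(v\in F). \tag{7}
$$

By (7), the left inverse of the matrix of $J$ restricts to a left inverse of the matrix of $F$, so $F$ is regular. The columns of $J-F$ have no entries in the rows of $F$, so $J-F$ is also regular.

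By (2) and (7), $g(v,z)$ for $v\in F$ does not depend on the entries in the rows of $J-F$. Setting the entries joining these rows to $F$ equal to zero makes $K_J$ block diagonal. Therefore
$$
g_F(v,z)\equiv g_J(v,z)\not\equiv0\qquad(v\in F). \tag{8}
$$

*Step 3: an identity on the boundary of $F$.* The network $H^\circ=H-F$ consists of $P$ and $J-F$. It is regular, and $g^\circ=g_{H^\circ}$ satisfies $g^\circ(a,y)\not\equiv0$. Let $\partial F$ be the set of vertices of $H^\circ$ adjacent to $F$. Let $B$ be the block of $K_H$ indexed by $H^\circ\times F$, and put $\eta=B\,g_F(\cdot,z)$.

Replace $B$ by $tB$. As $t\to0$, block inversion gives
$$
\begin{aligned}
g_H(z,z)&=g_F(z,z)+t^2\eta^\top g^\circ\eta+O(t^4),\\
g_H(v,z)&=-t(g^\circ\eta)_v+O(t^3)\qquad(v=a,y),\\
g_H(a,y)&=g^\circ(a,y)+O(t^2).
\end{aligned}
$$
By (8), the right side of (6) does not depend on $t$. The coefficient of $t^2$ gives
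$$
g^\circ(a,y)\;\eta^\top g^\circ\eta=(g^\circ\eta)_a\,(g^\circ\eta)_y . \tag{9}
$$
Neither $g^\circ$ nor $g_F$ depends on $B$. By (8), varying $B$ produces every vector $\eta$ supported on $\partial F$, so (9) holds for all such vectors.

*Step 4: choice of $u$.* We find $u\in H^\circ$ with $g^\circ(u,u)\not\equiv0$ such that $g'=g_{H^\circ-u}$ satisfies
$$
g'(v,w)\equiv0\quad(v\in\{a,y\}-u,\ w\in\partial F-u),\qquad g'(a,y)\equiv0\ \text{ if }u\notin\{a,y\}. \tag{10}
$$
If $u\in\partial F$, the second assertion follows from (3) and (9) with $\eta=\delta_u$.

Suppose first that $\partial F$ contains a column $u$. The column block of $g^\circ$ is positive definite, so (9) shows that $u$ is the only column in $\partial F$ and that $g^\circ(a,u)g^\circ(y,u)\not\equiv0$. For a row $w\in\partial F$, substitute
$$
\eta=\delta_w+\{s-g^\circ(u,w)/g^\circ(u,u)\}\delta_u
$$
in (9). The coefficient of $s$ gives
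$$
g'(a,w)g^\circ(y,u)+g'(y,w)g^\circ(a,u)\equiv0 .
$$
Differentiating $g'(a,y)\equiv0$ with respect to $\omega_w$ gives $g'(a,w)g'(y,w)\equiv0$. Hence both factors vanish, which proves (10).

Suppose next that $\partial F$ contains no column. The restriction of $g^\circ$ to $\partial F$ is semidefinite, so it has rank at most one by (9). Choose $u\in\partial F$ with $g^\circ(u,u)\not\equiv0$ if possible. Otherwise choose $u=y$; then $g^\circ(y,y)\not\equiv0$ because $g^\circ(a,y)\not\equiv0$. In both cases (3) gives $g'(w,w)\equiv0$ for $w\in\partial F-u$. The row block of $g'$ is semidefinite, and (10) follows.

Finally, $H-u$ is regular because $H^\circ-u$ and $F$ are. For $v\in\{a,y\}-u$, extend $g'(\cdot,v)$ by zero on $F$. It vanishes on $\partial F-u$, so the extension solves $K_{H-u}\xi=\delta_v$ and equals $g_{H-u}(\cdot,v)$. Since $z\in F$, the lemma follows. ∎

**Lemma 4.** *Suppose that neither $C$ nor $C+Z$ is valid and that $b(C)b(C+Z)\ge0$ for every $\theta$. Then $Z$ is a proxy or a generalized instrument given $C$.*

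*Proof.* Let $H$ be $H_C$ without column $Y$, and put $a=e_A$, $y=e_Y$ and $z=Z$. Column $Y$ is adjacent only to $y$, so $N_{H_C}(a,Y)=-d_YN_H(a,y)$, and likewise for $C+Z$. By (5), Lemma 3 applies.

The network $H$ describes conditioning on $(C,A,Y)$. Up to nonzero factors, $g_H(a,y)$ is the $(A,Y)$ entry of the precision matrix of these variables. Similarly, $g_H(a,z)$ and $g_H(y,z)$ are the coefficients of $A$ and $Y$ in the regression of $Z$ on them. Deleting a column corresponds to conditioning on one more variable. If Lemma 3 gives a column $u$, then $A$, $Y$ and $Z$ are mutually independent given $C+u$ for every $\theta$, and $Z$ is a proxy.

Suppose that Lemma 3 gives a row $e_v$. Add to the diagram a variable $Z^*$, equal to $Z$ plus an independent error. Let $\Pi$ be the precision matrix of $O=(C,A,Y,Z^*)$, and call its three off-diagonal entries among $A,Y,Z^*$ the *cross entries*. They all vanish exactly when these three variables are mutually independent given $C$.

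Conditioning on $Z^*$ adds to $H$ a row adjacent only to $z$. The vectors $g_{H-e_v}(\cdot,w)$, for $w\in\{a,y\}-e_v$, vanish at $z$. They are therefore unchanged by the new row, and are zero on it. It follows that the cross entries of $\Pi$ tend to zero as $\omega_v\to\infty$.

For a vertex $w$, let $m_w$ be the vector of coefficients of $\varepsilon_w$ in $O$, so that $\Pi^{-1}=\sum_w\omega_wm_wm_w^\top$. For $m\ne0$, put
$$
\Pi[m]=\Pi-\frac{\Pi mm^\top\Pi}{m^\top\Pi m}=\Phi^\top\{\mathrm{var}(\Phi O)\}^{-1}\Phi , \tag{11}
$$
where $\Phi$ is any matrix of full row rank whose kernel is spanned by $m$. Then $\Pi[m_w]$ is the limit of $\Pi$ as $\omega_w\to\infty$.

Call $w$ *separating* if $m_w\not\equiv0$ and the cross entries of $\Pi[m_w]$ vanish identically. The vertex $v$ is separating, since $m_v\equiv0$ would make $\Pi$ free of $\omega_v$ and $C$ valid. Let $u$ be the last separating vertex in a topological order, and put $m=m_u$.

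Deleting the arrows into $u$ changes $O$ by a random multiple of $m$, so it leaves $\Pi[m]$ unchanged by (11). Let $\Pi_u$ be the precision matrix of $O$ after this deletion. We show that its cross entries vanish.

If $u$ belongs to $O$, then after the deletion $u=\varepsilon_u$ is independent of $\Phi O$. Thus $\Pi_u=\Pi[m]+\delta_u\delta_u^\top/\omega_u$, and the claim follows.

If $u$ does not belong to $O$, then
$$
\Pi_u^{-1}=\Pi_0^{-1}+\omega_umm^\top,\qquad m=\sum_{u\to c}\lambda_{uc}m_c ,
$$
where $\Pi_0$ is positive definite, and neither $\Pi_0$ nor the $m_c$ depend on the $\lambda_{uc}$. The $m_c$ generically span a space of dimension at least two. Otherwise $m$ would be parallel to some nonzero $m_c$, and that child would be a later separating vertex. For each cross entry $(i,j)$, the equation $\Pi[m]_{ij}=0$ reads
$$
(\Pi_0)_{ij}\;m^\top\Pi_0m=(\Pi_0m)_i(\Pi_0m)_j .
$$
The quadratic form $m^\top\Pi_0m$ in the $\lambda_{uc}$ has rank at least two, so both $(\Pi_0)_{ij}$ and the right side vanish. The Sherman–Morrison formula gives $(\Pi_u)_{ij}=0$.

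Hence $A$, $Y$ and $Z^*$ are mutually independent given $C$ after $u$ is randomized. We have $u\ne Z^*$ because $C$ is not valid. The conditional covariances of $Z^*$ with $A$ and $Y$ then equal those of $Z$, so $Z$ is a generalized instrument. ∎

To compare sets that differ in several covariates, we use the sweep operator (Dempster, 1969). Let $\Sigma$ be the covariance matrix of $V$. For $I\subset V$ and $J=V\setminus I$, let $M^I$ be the symmetric matrix with blocks
$$
M^I_{II}=-\Sigma_{II}^{-1},\qquad M^I_{IJ}=\Sigma_{II}^{-1}\Sigma_{IJ},\qquad M^I_{JJ}=\Sigma_{JJ}-\Sigma_{JI}\Sigma_{II}^{-1}\Sigma_{IJ}.
$$
Then $M^C_{AY}=\sigma_{AY\cdot C}$ and $M^{C+A}_{AY}=b(C)$. For $v,w\ne s$,
$$
M^{I\triangle\{s\}}_{vw}=M^I_{vw}-M^I_{vs}M^I_{sw}/M^I_{ss}. \tag{12}
$$
The next lemma shows that ignoring a covariate can imitate adjusting for it.

**Lemma 5.** *Let $I$ be $C$ or $C+A$, and let $s\in C$ have a proper descendant in $C\cup\{A,Y\}$. The entries $M^I_{vw}$ with $v,w\ne s$ do not depend on the coefficients of the arrows out of $s$. For generic $\theta$, there are parameters $\theta_n$, differing from $\theta$ only in these coefficients, such that*
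$$
M^{I-s}_{AY}(\theta_n)\to M^I_{AY}(\theta).
$$
*If $M^I_{As}M^I_{Ys}$ does not change sign as these coefficients vary, then $\theta_n$ can be chosen so that $M^{I-s}_{vw}(\theta_n)\to M^I_{vw}(\theta)$ for $v\in\{A,Y\}$ and all $w\ne s$.*

*Proof.* Changing the arrows out of $s$ adds a multiple of $s$ to each other variable. Covariances given $s$ are unchanged, which proves the first assertion.

Choose a child $c$ of $s$ on a directed path to $C\cup\{A,Y\}$. Set $\lambda_{sc}=t$, and set the other coefficients out of $s$ to zero. The regression coefficient of $v$ on $s$ is affine in $t$. Its slope $\rho_v$ is the total effect of $c$ on $v$, with $\rho_c=1$. For generic $\theta$, the vector $\rho$ is nonzero on $(I-s)\cup\{A,Y\}$.

Sweep first on $s$ and then on $I-s$. This shows that $M^I_{sv}$ is affine in $t$ for $v\ne s$, and that $M^I_{ss}$ is negative and at most quadratic. If $\rho$ is nonzero on $I-s$, then $M^I_{ss}$ has degree exactly two. If $\rho$ vanishes on $I-s$, then $M^I_{sv}$ has slope $\rho_v$ for $v\notin I$, so $M^I_{As}$ or $M^I_{Ys}$ is nonconstant.

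If one of these two entries is nonconstant, take $t$ to be its root. Under the additional hypothesis, the other entry also vanishes there. If both are constant, then $M^I_{ss}$ has degree two, and we let $t\to\infty$. In each case (12) gives the conclusions. ∎

With the notation of Section 4, define the families
$$
\begin{aligned}
\mathcal S&=\{(S\cup T')\setminus S':\ T'\subset T_1,\ S'\subset S_0\},\\
\mathcal T&=\{(T\cup S')\setminus T':\ S'\subset S_1,\ T'\subset T_0\}.
\end{aligned}
$$
Both contain $R$.

**Lemma 6.** *Work in $G^*$. Let $\phi(C)$ denote either $b(C)$ or $\sigma_{AY\cdot C}$, and let $\Gamma\subset\mathbb R^2$ be closed. If $(\phi(S),\phi(T))\in\Gamma$ for every $\theta$, then $(\phi(C),\phi(D))\in\Gamma$ for every $\theta$, $C\in\mathcal S$ and $D\in\mathcal T$.*

*Proof.* Each $s\in T_1$ has a directed path in $G$ to $S\cup\{A,Y\}$. Stop the path at its first vertex in this set. No earlier vertex lies in $S_0\cup T_0$, so the path is present in $G^*$.

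Pass from $S$ to $C$ by first adding members of $T_1$ and then deleting members of $S_0$. When we add $s\in T_1$, the coefficients out of $s$ do not affect $\phi(T)$, because $s\in T$. By Lemma 5, the new value of $\phi$ is generically a limit of old values obtained by varying these coefficients. Membership of $\Gamma$ is therefore preserved, for all $\theta$ by continuity.

When we delete $s\in S_0$, set the coefficients into $s$ equal to zero. Since $s$ has no children in $G^*$, it becomes isolated, and the old value of $\phi$ becomes the new one. Neither the new value nor $\phi(T)$ depends on these coefficients.

Now pass from $T$ to $D$ in the same way, using $S_1\subset C$ and $T_0\cap C=\emptyset$. ∎

## Appendix 2. Proofs of the Theorems

*Proof of Theorem 1.* Sufficiency in (a) and (b) is Lemma 1. If $Z$ is not a proxy, then $C+Z$ is not valid, so (c) follows from Lemma 4.

If $C+Z$ is valid, then $C\preceq C+Z$ fails and $Z$ is a proxy, so necessity holds. Suppose that $C+Z$ is not valid and that the two sets are ordered in either direction. By (5) and Lemma 2, $b(C)b(C+Z)\ge0$. By Lemma 4, $Z$ is a proxy or a generalized instrument.

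If its type is opposite to the assumed ordering, Lemma 1 gives the reverse ordering as well. Then $b(C+Z)\equiv b(C)$, so $Z$ is neutral by Lemma 1(iii). A neutral covariate satisfies the conditions of both (a) and (b). ∎

*Proof of Theorem 2.* Clearly (c) implies (b), and (b) implies (a) by Lemma 1. Assume (a), and work in $G^*$.

*Step 1: common signs.* Lemma 6 gives $C\preceq D$ for all $C\in\mathcal S$ and $D\in\mathcal T$. In particular, $R$ and all other members of $\mathcal T$ are invalid, and every set in either family is comparable with $R$. By (5) and Lemma 2, $b(C)b(R)\ge0$ for every such set. Since $b(R)$ is generically nonzero,
$$
b(C)b(D)\ge0\qquad(C,D\in\mathcal S\cup\mathcal T). \tag{13}
$$

For $z\in C$, put $\kappa_C(z)=M_{AY}M_{Az}M_{Yz}$ with $M=M^{C+A}$. Since $M_{zz}<0$, equation (12) shows that
$$
\kappa_C(z)\ \text{ has the sign of }\ b(C)\{b(C-z)-b(C)\}. \tag{14}
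$$
If $C$ and $C-z$ belong to the same family, then $\kappa_C(z)$ does not change sign as $\theta$ varies. This is immediate from (14) if either set is valid. Otherwise it follows from (13) and Lemmas 4 and 1.

*Step 2: each covariate acts in one direction throughout its family.* Let $z\in T_1\cup S_0$, and choose $\epsilon\in\{-1,1\}$ with $\epsilon\kappa_{S+z}(z)\ge0$ for every $\theta$. We claim that
$$
\epsilon\kappa_C(z)\ge0\quad\text{for every }\theta\text{ and every }C\in\mathcal S\text{ containing }z. \tag{15}
$$
Pass from $S+z$ to $C$ as in Lemma 6. Suppose that $s\in T_1$ is added to the current set $D$, and fix a generic $\theta$. If $b(D+s)=0$, there is nothing to prove. Otherwise, $b(D+s)$ is a nonzero constant as the coefficients out of $s$ vary. By Step 1, $\kappa_{D+s}(s)$ does not change sign, so the last part of Lemma 5 applies. Thus $\kappa_{D+s}(z)$ is a limit of values of $\kappa_D(z)$.

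When $s\in S_0-z$ is deleted, setting the coefficients into $s$ to zero turns $\kappa_D(z)$ into $\kappa_{D-s}(z)$. This proves (15). The same argument applies in $\mathcal T$ to $z\in S_1\cup T_0$.

*Step 3: the direction is determined at $R$.* Let $z\in(S\triangle T)\setminus Q$. The set $R+z$ is invalid: either it equals $R$, or isolating $z$ turns its bias into $b(R)$. By Lemma 1(iii), $b(R+z)\not\equiv b(R-z)$. Hence $\kappa_{R+z}(z)\not\equiv0$.

Step 1 gives $R+z\preceq R-z$ if $z\in S_0\cup S_1$, and $R-z\preceq R+z$ if $z\in T_0\cup T_1$. By (13) and (14), the sign in Step 2 must be
$$
\epsilon=1\quad(z\in S),\qquad \epsilon=-1\quad(z\in T). \tag{16}
$$

*Step 4: the sequence in (c) is monotone.* We show by induction that no step decreases the absolute bias. In particular, every set reached is invalid. The sets in Stages 1 and 2 belong to $\mathcal S$, and those in Stages 4 and 5 belong to $\mathcal T$.

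Consider a deletion from $C$ to $C-z$ in Stage 2 or 5. The set $C$ is invalid by induction, and $\kappa_C(z)\ge0$ by (16). Then (14) gives $C\preceq C-z$.

Consider an addition from $C-z$ to $C$ in Stage 1 or 4. In Stage 4, $C$ is invalid by Step 1. In Stage 1, the operations of Lemma 6 lead from $C$ to $R$ and preserve the property $b\equiv0$, so $C$ is again invalid. Now $\kappa_C(z)\le0$, and (13) and (14) give $C-z\preceq C$.

Every set in Stage 3 has the form $R\triangle Q'$ with $Q'\subset Q$. A covariate $z$ is neutral given $C-z$ exactly when $M^{C+A}_{Az}\equiv0$. By (12), adding or deleting such a covariate leaves the other entries in row $A$ unchanged. Therefore
$$
\text{each }z\in Q\text{ is neutral given }(R\triangle Q')-z\qquad(Q'\subset Q), \tag{17}
$$
and Stage 3 does not change the bias.

Every step thus joins two invalid sets in increasing order. By Theorem 1, it is a move. ∎

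*Proof of Theorem 3.* Apply Lemma 2 to $H_S$ and $H_T$, using (5). ∎

*Proof of Theorem 4.* Under a constant effect,
$$
\beta^{\rm reg}(C)-\tau=\frac{E\left(A\,[Y(0)-E\{Y(0)\mid C\}]\right)}{E\{\mathrm{var}(A\mid C)\}} .
$$
Adding an instrument leaves the numerator unchanged and cannot increase the denominator. Both $\beta^{\rm reg}(C)$ and $\beta^{\rm std}(C)$ depend on $C$ only through its propensity score, so neutral covariates change neither. This proves sufficiency.

For necessity, we use models in which $A$ affects nothing. Take a centred Gaussian linear model on $G$, and let $X$ be its treatment variable scaled to have variance one. Replace that variable by a binary $A$ with success probability $h(X)$, where $h$ is a trigonometric polynomial with values in $(0,1)$. Put
$$
\nu=\mathrm{var}(X\mid C),\qquad c=\mathrm{cov}(X,Y\mid C),\qquad \mu=E(X\mid C)\sim N(0,1-\nu).
$$
The propensity score is $\pi(\mu)$, where $\pi(x)=E\{h(x+\nu^{1/2}\xi)\}$ and $\xi\sim N(0,1)$. Stein's identity gives $\mathrm{cov}(A,Y\mid C)=c\,\pi'(\mu)$. Hence $\tau=0$ and
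$$
\beta^{\rm reg}(C)=c\,\frac{E(\pi')}{E\{\pi(1-\pi)\}},\qquad
\beta^{\rm std}(C)=c\,E\left\{\frac{\pi'}{\pi(1-\pi)}\right\}. \tag{18}
$$

The same construction applies to two independent Gaussian models with parameters $\theta$ and $\theta'$. Each covariate is then a pair, $X$ is the standardized sum of the two treatment variables, and the outcome is the first outcome plus $k$ times the second.

Take $h(x)=1/3+t\sin x$. As $t\to0$, both expressions in (18) equal $(9/2)e^{-1/2}tc+o(t)$. The assumed inequality therefore implies
$$
|\sigma_{AY\cdot S}(\theta)+k\sigma_{AY\cdot S}(\theta')|\le|\sigma_{AY\cdot T}(\theta)+k\sigma_{AY\cdot T}(\theta')|
$$
for all $\theta$, $\theta'$ and $k$. Fix $\theta'$ with $\sigma_{AY\cdot S}(\theta')\ne0$, which forces $\sigma_{AY\cdot T}(\theta')\ne0$. Choosing $k$ to make the right side zero shows that $\sigma_{AY\cdot S}\equiv r\sigma_{AY\cdot T}$ for a constant $r\ne0$.

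By Lemma 6, $\sigma_{AY\cdot C}\equiv r\sigma_{AY\cdot D}$ in $G^*$ for all $C\in\mathcal S$ and $D\in\mathcal T$. Taking $(C,D)=(S,R)$ and then $(R,R)$ gives $r=1$. Thus, in $G^*$,
$$
\sigma_{AY\cdot C}\equiv\sigma_{AY\cdot S}\not\equiv0\qquad(C\in\mathcal S\cup\mathcal T). \tag{19}
$$

Return to one Gaussian model, with the same $h$ and a fixed small $t>0$. Then $E(\pi')=te^{-1/2}$, whereas
$$
E\{\pi(1-\pi)\}=2/9-t^2(e^{-\nu}-e^{\nu-2})/2
$$
is strictly increasing in $\nu$. By (18) and (19), $\sigma_{AA\cdot S}\ge\sigma_{AA\cdot T}$, so $S\preceq T$.

Lemma 6 now gives $R+z\preceq R-z$ in $G^*$ for $z\in S\setminus T$. The numerators of these two biases agree by (19), so conditioning on $z$ cannot reduce the variance of $A$. Hence $S\setminus T\subset Q$.

Consider the following sequence from $S$ to $T$: add $T_1$, delete $S_0$ in reverse topological order, delete $S_1$, and add $T_0$ in topological order, with the orders taken in $G$. For every set $C$ in this sequence, each member of $S_0\cup T_0$ either belongs to $C$ or lies outside $\mathrm{an}(C\cup\{A,Y\})$. The covariance matrix of $(A,Y)$ given $C$ is therefore the same in $G$ and $G^*$.

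By (17), every deletion preserves the conditional variance of $A$, so it removes a neutral covariate in $G$. By (19), every addition of a covariate $Z$ to a set $C$ has $\sigma_{AZ\cdot C}\sigma_{YZ\cdot C}\equiv0$ in $G$. Hence $Z$ is neutral or is an instrument. ∎

*Proof of Theorem 5.* Sufficiency was noted in the previous proof. For necessity, the derivation of (19) applies unchanged, and it uses only models with zero effect. We show that $\sigma_{AA\cdot S}\equiv\sigma_{AA\cdot T}$.

In one Gaussian model, take
$$
h(x)=1/3+t\{\cos x+\sin2x+(\alpha t-2e^{-3/2})\sin x\},
$$
where $\alpha$ is real and $t$ is small. Then $E(\pi')=E\{h'(X)\}=\alpha e^{-1/2}t^2$ and $\pi=1/3+tq+O(t^2)$, where
$$
q(\mu)=e^{-\nu/2}(\cos\mu-2e^{-3/2}\sin\mu)+e^{-2\nu}\sin2\mu .
$$
Expanding (18) gives
$$
\beta^{\rm std}(C)=c\,t^2\left\{\tfrac92e^{-1/2}\alpha-\tfrac{27}{4}J(\nu)\right\}+O(t^3),\qquad J(\nu)=E\{q(\mu)q'(\mu)\}.
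$$
Using $E(\cos j\mu)=e^{-j^2(1-\nu)/2}$ and writing $w=e^{\nu-1}$, we obtain
$$
J(\nu)=e^{-5/2}\left(\tfrac32w^2-2w+\tfrac12w^{-2}\right).
$$
This is strictly decreasing on $0<\nu\le1$, because $3w-2-w^{-3}<0$ for $0<w<1$.

If $\sigma_{AA\cdot S}\not\equiv\sigma_{AA\cdot T}$, choose $\theta$ for which the two values of $\nu$ differ and the common value of $c$ is nonzero. Choose $\alpha$ so that the coefficient of $t^2$ vanishes for $T$. It does not vanish for $S$, so $|\beta^{\rm std}(S)|>|\beta^{\rm std}(T)|$ for small $t$, a contradiction.

Thus $S\preceq T$ and $T\preceq S$. The argument in the previous proof, applied in both directions, gives $S\triangle T=Q$. By (17), every step of the sequence used there preserves the conditional variance of $A$. Every step therefore adds or deletes a neutral covariate in $G$. ∎
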